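\documentclass{svjour3}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,cite,hyperref}

\newtheorem{Rule}{Rule}
\newtheorem{Observation}{Observation}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\opt}{opt}

\begin{document}

\title{A Kernel with Sublinearly Many Vertices for Strong~Triadic~Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study problem kernels for \textsc{Strong Triadic Closure}, which asks whether a graph has a set of at most~$k$ edges, called weak, that meets every induced path on three vertices. Gr\"uttemeier and Komusiewicz gave a kernel with~$4k$ vertices, and the best bound obtained since then is~$2k$. We first show that the problem has a kernel with~$\Oh(k^{2/3}\sqrt{\log k})$ vertices, and hence with~$\Oh(k^{4/3}\log k)$ edges. The exponent~$2/3$ cannot be lowered below~$1/2$ unless~$\mathrm{P}=\mathrm{NP}$. This kernelization may increase the parameter. We then improve the bound~$2k$ also for kernelizations that must not increase the parameter, by giving one that leaves at most~$9k/5$ vertices.
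\end{abstract}

\section{Introduction}

We consider preprocessing for a graph problem from the analysis of social networks. According to a principle of Granovetter~\cite{Gra73}, two close friends of the same person should at least know each other. Sintos and Tsaparas~\cite{ST14} turned this principle into a method for inferring which ties of a network are close: declare as many ties close as the principle permits.

\begin{definition}
Two distinct edges~$uv$ and~$vw$ of a graph~$G=(V,E)$ \emph{conflict} if~$uw\notin E$. A \emph{strong set} is a set~$S\subseteq E$ in which no two edges conflict. The edges of~$S$ are then called \emph{strong}, and all other edges are \emph{weak}.
\end{definition}

\begin{center}
\begin{minipage}[c]{.9\linewidth}
\textsc{Strong Triadic Closure (STC)}\\
\textbf{Input}: A graph~$G=(V,E)$ and a nonnegative integer~$k$.\\
\textbf{Question}: Does~$G$ have a strong set~$S$ with~$|E\setminus S|\le k$?
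\end{minipage}
\end{center}

If we additionally require~$(V,S)$ to be a disjoint union of cliques, then we obtain \textsc{Cluster Deletion}. Our question is how far an STC instance can be shrunk in polynomial time, measured in terms of~$k$. We call a kernel \emph{strict} if its parameter is at most the parameter of the input.

\paragraph{Known Results.}
STC is NP-hard, and it is the special case of \textsc{Vertex Cover} in which the graph to be covered is the conflict graph, or Gallai graph, of~$G$~\cite{ST14}. Gr\"uttemeier and Komusiewicz~\cite{GK20} used critical cliques to obtain a kernel with~$4k$ vertices. Cao and Ke~\cite{CK21} lowered the bound to~$2k$ with a single rule for simplicial vertices, and Gao and Gao~\cite{GG23} gave another kernel with~$2k$ vertices. All three kernels are strict. We are not aware of any kernel, strict or not, with a smaller bound. The value~$2k$ is the natural limit of arguments that charge vertices to the endpoints of weak edges, one vertex per endpoint.

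\paragraph{Our Results.}
Our main result, Theorem~\ref{thm:sub}, is a kernel with~$\Oh(k^{2/3}\sqrt{\log k})$ vertices. Its number of edges is~$\Oh(k^{4/3}\log k)$, whereas a linear bound on the vertices gives only~$\Oh(k^2)$. The underlying observation is that a strong set in a graph with~$r$ vertices can store~$\Omega(r^2)$ bits. We show how to impose essentially arbitrary constraints on these bits. This lets us express the sparse part of the input as a formula of size~$\Oh(k^{4/3})$ and store that formula, together with the dense part of the input, in a graph with few vertices.

This is a kernel in the textbook sense~\cite{Cyg15}, but it is not strict: the new parameter is bounded only by the new number of edges. Its hidden constant is also very large. The definitions in~\cite{GK20,CK21} require strictness, so we treat that setting as well. In Theorem~\ref{thm:strict} we give a strict kernel with at most~$9k/5$ vertices, based on five reduction rules and a discharging argument. Both kernelizations are deterministic. We do not optimize their polynomial running times. Table~\ref{tab:results} compares the bounds.

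\begin{table}[t]
\centering
\caption{Kernels for STC parameterized by the number~$k$ of weak edges.}
\begin{tabular}{lll}
\hline
Number of vertices & New parameter & Reference\\
\hline
$4k$ & at most $k$ & \cite{GK20}\\
$2k$ & at most $k$ & \cite{CK21,GG23}\\
\hline
$9k/5$ & at most $k$ & Theorem~\ref{thm:strict}\\
$\Oh(k^{2/3}\sqrt{\log k})$ & $\Oh(k^{4/3}\log k)$ & Theorem~\ref{thm:sub}\\
not $o(\sqrt{k})$ unless $\mathrm{P}=\mathrm{NP}$ & arbitrary & Proposition~\ref{prop:lower}\\
\hline
\end{tabular}
\label{tab:results}
\end{table}

Our construction also bears on the question in~\cite{GK20} of whether STC can be solved in~$2^{\Oh(n)}$ time on~$n$-vertex graphs. Such an algorithm would solve \textsc{3-Sat} with~$N$ clauses in~$2^{\Oh(\sqrt{N\log N})}$ time (Corollary~\ref{cor:sat}). We state this as a plain implication because refutations of the Exponential Time Hypothesis have recently been announced; see~\cite{KPSXZ26}.

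\paragraph{Related Work.}
Formulas of size~$N$ have been encoded in graphs with~$\Oh(\sqrt N)$ vertices by Kowalik and Soca\l{}a~\cite{KS18} for \textsc{List Edge Coloring}, and by Bulteau et al.~\cite{BGKS21} for a multicolored list version of STC. These reductions are the closest precursors of our encoding. Both use lists and an unbounded number of colors, neither of which is available in STC. We route information with Bene\v{s} networks~\cite{Ben64}, a familiar tool in reductions; see for example~\cite{CDNW24}. The general idea of kernelizing STC by reducing to another problem and back appears in~\cite{GK20}, where it gives an unspecified polynomial bound.

With the number of strong edges as the parameter, STC is fixed-parameter tractable but unlikely to have a polynomial kernel~\cite{GHKLP20,GK20}. It is W[1]-hard for the excess of this number over the size of a maximum matching~\cite{EKW25}.

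\section{Preliminaries}

\paragraph{Graph Theory.}
Graphs are finite, simple, and undirected. We write~$N(v)$ and~$N[v]$ for the open and closed neighborhood of~$v$, and~$N(X)$ for the set of vertices outside~$X$ that have a neighbor in~$X$. For~$F\subseteq E$, the notations~$N_F(v)$, $N_F[v]$, and~$\deg_F(v)$ refer to the graph~$(V,F)$, and we speak of \emph{$F$-edges} and \emph{$F$-neighbors}. The set of edges inside~$X$ is~$E(X)$, and the set of edges between~$X$ and~$Y$ is~$E(X,Y)$. We abbreviate~$X\cup\{a\}$ by~$X+a$ and let~$[r]:=\{0,\dots,r-1\}$. The \emph{critical clique} of~$v$ consists of all vertices~$u$ with~$N[u]=N[v]$. Finally,~$\str(G)$ is the maximum size of a strong set, and~$\opt(G):=|E|-\str(G)$.

\paragraph{Parameterized Algorithmics.}
A \emph{kernelization} for STC is a polynomial-time algorithm that either decides a given instance~$(G,k)$ or returns an equivalent STC instance~$(G',k')$, the \emph{kernel}, whose size and parameter are bounded by a function of~$k$~\cite{Cyg15}. It is \emph{strict} if always~$k'\le k$. A reduction rule is \emph{safe} if it preserves the answer.

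Both of our kernelizations start from the following standard form of the Nemhauser--Trotter theorem, applied to the conflict graph.

\begin{lemma}\label{lem:nt}
In polynomial time we can partition~$E$ into sets~$I$, $H$, and~$R$ such that
\begin{enumerate}[(a)]
\item $H$ is exactly the set of edges that conflict with some edge of~$I$;
\item some maximum strong set~$S$ satisfies~$I\subseteq S\subseteq I\cup R$, and~$\opt(G)\ge |H|+|R|/2$;
\item for every nonempty strong set~$J\subseteq R$, more than~$|J|$ edges of~$R$ conflict with an edge of~$J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minimize~$\sum_e x_e$ over~$x\in[0,1]^E$ subject to~$x_e+x_f\ge1$ for all conflicting edges~$e$ and~$f$. The extreme points of this program are half-integral. Take an optimal one, and let~$I$, $H$, and~$R$ contain the edges of value~$0$, $1$, and~$1/2$, respectively. Feasibility and optimality give~(a), and~(b) is the theorem of Nemhauser and Trotter~\cite{NT75}.

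If~$J$ violates~(c), then we get another optimum by setting~$J$ to~$0$ and the $R$-edges conflicting with~$J$ to~$1$. We therefore test for each~$e\in R$ whether the optimal value survives fixing~$I+e$ to~$0$ and~$H$ to~$1$. If it does, we switch to an optimal extreme point of that face. Each switch shrinks~$R$, and~(c) holds when no switch is possible. \qed
\end{proof}

\section{A Kernel with a Sublinear Number of Vertices}\label{sec:sub}

We first show that an STC instance with~$\Oh(r)$ vertices can express constraints on an~$r\times r$ matrix. Next, we lay out a formula in such a matrix. Finally, we describe a given STC instance by a short formula.

\subsection{Restricting the Edges That May Be Strong}

Our encoding needs edges that prevent conflicts but cannot be strong themselves. We obtain them from the complement of~$C_7$, which is used in~\cite{GK20} to distinguish STC from \textsc{Cluster Deletion}. A \emph{ring} has vertices~$z_0,\dots,z_6$, two of which are adjacent if their indices differ by~$\pm1$ or~$\pm2$ modulo~$7$. The seven edges with difference~$\pm 1$ form its \emph{rim}.

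\begin{Observation}\label{obs:ring}
The rim is the only strong set of a ring with at least seven edges.
\end{Observation}

\begin{proof}
The rim is a strong set. A ring has no clique of size four, so every vertex has at most two strong neighbors. Thus a strong set with at least seven edges is $2$-regular and spanning. If it contains~$z_iz_{i+2}$, then the second strong neighbor of both endpoints is their only common neighbor~$z_{i+1}$. Hence every strong edge outside the rim lies in a strong triangle. If there is a strong triangle, then the other four vertices form a strong $4$-cycle. This cycle has an edge outside the rim, a contradiction. \qed
\end{proof}

Given positive integer vertex weights~$\omega$, the \emph{blow-up} of a graph replaces each vertex~$v$ by a clique of size~$\omega(v)$ and each edge by all edges between the two cliques. An edge~$uv$ has weight~$\omega(u)\omega(v)$. The next statement is a version of the twin lemma of Konstantinidis and Papadopoulos~\cite{KP17}.

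\begin{Observation}\label{obs:blow}
If~$G$ is the blow-up of~$G_0$, then~$\str(G)$ equals~$\sum_v\binom{\omega(v)}2$ plus the maximum weight of a strong set of~$G_0$.
\end{Observation}

\begin{proof}
Given a strong set of~$G_0$, all copies of its edges together with all edges inside the cliques form a strong set of~$G$. Conversely, take a strong set of~$G$ and choose one vertex from each clique, uniformly and independently. The strong edges among the chosen vertices form a strong set of~$G_0$. Its expected weight is the number of strong edges of~$G$ between different cliques. \qed
\end{proof}

\begin{definition}
A \emph{linked graph} is a graph~$Q$ with a partition of its vertices into cliques~$V_1,\dots,V_c$, called \emph{classes}, and a set of \emph{linked} pairs of distinct classes. Between two linked classes all edges must be present; these are the \emph{link edges}. We denote by~$\alpha(Q)$ the maximum size of a strong set of~$Q$ that consists of link edges.
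\end{definition}

\begin{lemma}\label{lem:link}
Given a linked graph~$Q$ with~$\nu$ vertices and~$c$ classes, we can compute in polynomial time a graph~$G$ with~$(28c+1)\nu$ vertices and an integer~$\beta$ such that~$\str(G)=\alpha(Q)+\beta$.
\end{lemma}

\begin{proof}
For each class~$V_i$, add to~$Q$ a ring~$z^i_0,\dots,z^i_6$. Join~$z^i_6$, $z^i_0$, and~$z^i_1$ to all of~$V_i$, and join~$z^i_0$ also to all vertices of the classes linked to~$V_i$. Give the vertices of~$Q$ weight~$1$ and the ring vertices weight~$M:=4\nu$. Call the result~$G_0$, and let~$G$ be its blow-up. By Observation~\ref{obs:blow}, it suffices to show that the maximum weight of a strong set of~$G_0$ is
\begin{equation}\label{eq:weight}
7cM^2+M\nu+\sum_{i=1}^c\binom{|V_i|}2+\alpha(Q).
\end{equation}

To attain this weight, take a strong set of~$\alpha(Q)$ link edges and add, for each~$i$, the rim of the $i$th ring and all edges inside~$V_i+z^i_0$. The strong neighbors of~$z^i_0$ form the clique~$V_i\cup\{z^i_1,z^i_6\}$. Every other ring vertex has two strong neighbors, and these are adjacent. The strong neighbors of~$v\in V_i$ are the other vertices of~$V_i+z_0^i$ and a clique contained in classes linked to~$V_i$. Together they form a clique. Hence we have a strong set.

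Conversely, let~$S$ be a strong set of maximum weight. Suppose that~$S$ does not contain the rim of some ring. By Observation~\ref{obs:ring}, the edges of~$S$ that touch this ring weigh at most~$6M^2+3M\nu<7M^2$. Replacing them by the rim would increase the weight. Thus, inside each ring,~$S$ is exactly the rim.

A vertex~$v$ of~$Q$ is adjacent to neither~$z^i_2$ nor~$z^i_5$, so it is not a strong neighbor of~$z^i_1$ or~$z^i_6$. It can be a strong neighbor of~$z^i_0$ only if it is adjacent to~$z^i_1$, that is, only if~$v\in V_i$. Suppose that~$v\in V_i$ and~$vz^i_0\notin S$. Then the strong edges at~$v$ weigh less than~$\nu$ in total. Replacing them by~$vz^i_0$ gives a heavier strong set, since~$V_i\cup\{z^i_1,z^i_6\}$ is a clique. Therefore~$vz^i_0\in S$ for all~$v\in V_i$. Consequently, every strong neighbor of~$v$ in~$Q$ is adjacent to~$z^i_0$, and so lies in~$V_i$ or in a class linked to~$V_i$. It follows that the weight of~$S$ is at most~\eqref{eq:weight}. \qed
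\end{proof}

\subsection{From Matrices to Graphs}

Fix a finite alphabet~$\Sigma$. A \emph{pattern} is a tuple~$(j,\sigma,j',\sigma')$ with distinct~$j,j'\in[r]$ and with~$\sigma,\sigma'\in\Sigma$. A row or column of a matrix \emph{contains} the pattern if it has~$\sigma$ at position~$j$ and~$\sigma'$ at position~$j'$.

\begin{center}
\begin{minipage}[c]{.9\linewidth}
\textsc{$\Sigma$-Matrix Filling}\\
\textbf{Input}: An integer~$r\ge2$, a list~$L(i,j)\subseteq\Sigma$ for all~$i,j\in[r]$, and two sets~$\mathcal F_{\rm row}$ and~$\mathcal F_{\rm col}$ of forbidden patterns.\\
\textbf{Question}: Is there an~$r\times r$ matrix~$X$ with~$X(i,j)\in L(i,j)$ for all~$i,j$ such that no row contains a pattern of~$\mathcal F_{\rm row}$ and no column contains a pattern of~$\mathcal F_{\rm col}$?
\end{minipage}
\end{center}

All rows obey the same patterns. This reflects the fact that whether~$uv$ and~$vw$ conflict does not depend on~$v$.

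\begin{lemma}\label{lem:matrix}
For fixed~$\Sigma$, an instance of \textsc{$\Sigma$-Matrix Filling} can be transformed in polynomial time into an equivalent STC instance with~$\Oh(r)$ vertices.
\end{lemma}

\begin{proof}
\textbf{Step 1: Removing the lists.} Patterns can exclude a symbol from position~$j$ of every row, or of every column: forbid it in combination with each symbol at some other position. Now extend each symbol by a \emph{sign} from~$\{-,0,+\}$, and keep the old patterns with all combinations of signs.

In rows, allow only the sign pairs~$(-,-)$, $(-,0)$, $(0,+)$, and~$(+,+)$ at consecutive positions. Exclude~$+$ from the first position and~$-$ from the last. Every row then has exactly one~$0$, with~$-$ to its left and~$+$ to its right. Impose the same conditions on columns with~$+$ and~$-$ exchanged. The signs below a~$0$ are then~$-$, so the~$0$ of each later row lies further to the right. Hence the zeros lie exactly on the diagonal. Conversely, giving cell~$(i,j)$ the sign of~$j-i$ meets all these conditions.

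Row~$i$ is now the only row with sign~$0$ at position~$i$. For each~$\sigma\notin L(i,j)$, forbid rows to have both sign~$0$ at position~$i$ and the old symbol~$\sigma$ at position~$j$. For~$i=j$, this excludes one symbol from one position. We obtain an equivalent instance without lists, and we write~$\Sigma$ for its alphabet from now on.

\textbf{Step 2: Constructing a linked graph.} Let~$\Lambda:=\Sigma\times\{1,2\}$. For each~$\lambda\in\Lambda\cup\{0\}$, create two classes
\[
A_\lambda:=\{a(i,\lambda)\mid i\in[r]\}\quad\text{and}\quad B_\lambda:=\{b(j,\lambda)\mid j\in[r]\}.
\]
All pairs of vertices are adjacent, with the following exceptions:
\begin{enumerate}[(i)]
\item $b(j,0)$ and~$b(j,\lambda)$, for~$j\in[r]$ and~$\lambda\in\Lambda$;
\item $b(j,(\sigma,e))$ and~$b(j,(\sigma',e'))$, for~$j\in[r]$, $\sigma\ne\sigma'$, and~$e,e'\in\{1,2\}$;
\item $b(j,(\sigma,1))$ and~$b(j',(\sigma',2))$, for~$(j,\sigma,j',\sigma')\in\mathcal F_{\rm row}$;
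\item the pairs of $a$-vertices defined as in (i)--(iii), with~$\mathcal F_{\rm col}$ in place of~$\mathcal F_{\rm row}$.
\end{enumerate}
No exception lies within one class, so the classes are cliques. For each~$\lambda\in\Lambda$, link~$A_0$ with~$B_\lambda$, link~$A_\lambda$ with~$B_\lambda$, and link~$A_\lambda$ with~$B_0$. This gives a linked graph~$Q$ with~$\Oh(r)$ vertices and a constant number of classes. For each cell~$(i,j)$ and each~$\lambda\in\Lambda$, there are three link edges:
\[
a(i,0)\,b(j,\lambda),\qquad a(i,\lambda)\,b(j,\lambda),\qquad a(i,\lambda)\,b(j,0).
\]
We call them the \emph{row edge}, the \emph{middle edge}, and the \emph{column edge}. If~$\lambda=(\sigma,e)$, then they have \emph{symbol}~$\sigma$ and belong to \emph{copy}~$e$ of the cell.

We list all conflicts between link edges. The link edges at~$a(i,\lambda)$ with~$\lambda\ne0$ end in~$B_\lambda\cup B_0$, where only the nonedges~(i) occur. The situation at~$b(j,\lambda)$ is symmetric. These conflicts are therefore exactly those between a middle edge and the row or column edge with the same cell and the same~$\lambda$. At~$a(i,0)$, two row edges conflict if they belong to the same cell and have different symbols, or if they correspond to a forbidden pattern as in~(iii). The same holds for column edges at~$b(j,0)$.

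\textbf{Step 3: Correctness.} We claim that the matrix can be filled if and only if~$\alpha(Q)\ge\gamma:=2r^2(|\Sigma|+1)$. Given a solution~$X$, choose in both copies of each cell~$(i,j)$ the row and column edges with symbol~$X(i,j)$ and the middle edges with all other symbols. These are~$\gamma$ link edges without a conflict.

Conversely, a strong set of link edges has at most one row edge and at most one column edge in each copy of a cell. It has two edges of one symbol in that copy only if these are the row edge and the column edge, and it never has three. So it has at most~$|\Sigma|+1$ edges in the copy, and equality requires a row edge and a column edge with a common symbol. If the set has~$\gamma$ edges, then equality holds everywhere. By~(ii), the two copies of cell~$(i,j)$ have the same common symbol, which we call~$X(i,j)$. By~(iii) and~(iv), the matrix~$X$ avoids all forbidden patterns.

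Apply Lemma~\ref{lem:link} to~$Q$ and return~$(G,|E(G)|-\beta-\gamma)$. If this parameter is negative, return a fixed no-instance instead. \qed
\end{proof}

\subsection{From Formulas to Matrices}

Besides a formula, the matrix can check one family of clique constraints at no extra cost. We will use these constraints for the vertices of high degree.

\begin{center}
\begin{minipage}[c]{.9\linewidth}
\textsc{Row-Clique Sat}\\
\textbf{Input}: A 3-CNF formula~$\varphi$ with~$N$ clauses, a graph~$Z$ with vertex set~$[h]$, and an~$h\times h$ array~$Y$ in which each entry is blank or a variable.\\
\textbf{Question}: Is there an assignment that satisfies~$\varphi$ such that, in each row of~$Y$, the positions of the true variables form a clique in~$Z$?
\end{minipage}
\end{center}

We use the following theorem of Bene\v{s}~\cite{Ben64}. Every permutation of~$\{0,1\}^e$ is a composition of~$2e-1$ permutations each of which may change only one bit position, these positions being~$1,2,\dots,e,\dots,2,1$ in this order. The factors can be computed in time polynomial in~$2^e$.

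Let~$s=2^d$ with~$d\ge1$, and identify~$[s]$ with~$\{0,1\}^d$. The four \emph{basic maps} on~$[s]$ are the identity, the flip of the first bit, and the cyclic rotations of the bits by one position to the left and to the right. A permutation of~$[s]^2$ is \emph{elementary} if it sends each~$(x,y)$ to~$(g(x),y)$ or to~$(x,g(y))$, where the basic map~$g$ may depend on~$(x,y)$.

\begin{Observation}\label{obs:route}
Every permutation of~$[s]^2$ is a composition of~$\Oh(d)$ elementary permutations, which can be computed in time polynomial in~$s$.
\end{Observation}

\begin{proof}
Apply the theorem of Bene\v{s} with~$e=2d$. A factor that changes bit~$b$ of a coordinate can be carried out by rotating this coordinate~$b-1$ times, applying a permutation that changes only its first bit, and rotating back. Between consecutive factors on the same coordinate, all rotations but one cancel. The coordinate changes only twice, so~$\Oh(d)$ rotations remain in total. \qed
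\end{proof}

\begin{lemma}\label{lem:sat}
An instance of \textsc{Row-Clique Sat} can be transformed in polynomial time into an equivalent STC instance with~$\Oh(s_0\sqrt{\log s_0})$ vertices, where~$s_0:=\max\{2,h,\sqrt N\}$.
\end{lemma}

\begin{proof}
Let~$s=2^d$ be the least power of two with~$s\ge s_0$. By Lemma~\ref{lem:matrix}, it suffices to construct an equivalent instance of \textsc{$\Sigma$-Matrix Filling} with~$r=\Oh(s\sqrt d)$ for an alphabet~$\Sigma$ that does not depend on the input.

\textbf{Step 1: Placing the variables.} Call the elements of~$[s]^2$ \emph{sites}, and give each site four \emph{slots}. Assign the clauses to distinct sites, and put the variables of each clause into slots~$1$, $2$, $3$ of its site. Put each variable~$Y(x,y)$ into slot~$4$ of site~$(x,y)$. The input is a yes-instance if and only if there are bits~$f_p(z)$, one for each slot~$p$ of each site~$z$, with the following properties.
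\begin{enumerate}[(S1)]
\item Empty slots have bit~$0$, and each clause is satisfied when its variables take the bits of their slots at its site.
\item For each~$x$, the set~$\{y\mid f_4(x,y)=1\}$ is a clique in~$Z$.
\item Slots that hold the same variable have the same bit.
\end{enumerate}
Order the slots of each variable cyclically. For~$p,q\in\{1,2,3,4\}$, let~$D_{pq}$ be the set of sites whose slot~$p$ is followed in this order by slot~$q$ of some site. Mapping the former site to the latter is an injection, which we extend to a permutation~$\pi_{pq}$ of all sites. Then~(S3) says that
\begin{equation}\label{eq:consistent}
f_p(z)=f_q(\pi_{pq}(z))\qquad\text{for all $p$, $q$, and $z\in D_{pq}$.}
\end{equation}
By Observation~\ref{obs:route}, after padding with identities, there is a common~$\kappa=\Oh(\sqrt d)$ such that~$\pi_{pq}=\pi_{pq}^{(\kappa^2)}\circ\dots\circ\pi_{pq}^{(1)}$ with elementary factors.

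\textbf{Step 2: Wiring.} Let~$r:=\kappa s$. Divide the matrix into~$\kappa^2$ blocks of size~$s\times s$, and number them so that consecutive blocks share a side. Write~$(t,z)$ for the cell at position~$z$ in block~$t$. Each cell stores 36 \emph{data bits}, named~$f_p$, $\mathrm{in}_{pq}$, and~$\mathrm{out}_{pq}$. For all~$p$, $q$, and~$z$, we require
\begin{align}
f_p(t,z)&=f_p(t+1,z)&&(1\le t<\kappa^2),\label{eq:w1}\\
\mathrm{in}_{pq}(t,z)&=\mathrm{out}_{pq}(t,\pi^{(t)}_{pq}(z))&&(1\le t\le\kappa^2),\label{eq:w2}\\
\mathrm{out}_{pq}(t,z)&=\mathrm{in}_{pq}(t+1,z)&&(1\le t<\kappa^2).\label{eq:w3}
\end{align}
Step~3 explains how these equations are enforced. Using lists, we require~(S1) in every block. For each~$z\in D_{pq}$, we also use lists to require~$\mathrm{in}_{pq}=f_p$ in cell~$(1,z)$ and~$\mathrm{out}_{pq}=f_q$ in cell~$(\kappa^2,\pi_{pq}(z))$. Finally, for all distinct~$j,j'\in[h]$ that are nonadjacent in~$Z$, we forbid rows to have~$f_4=1$ at both positions~$j$ and~$j'$.

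Suppose that all requirements are met. By~\eqref{eq:w1}, the bits~$f_p(t,z)$ do not depend on~$t$, and they satisfy~(S1) and~(S2). By~\eqref{eq:w2} and~\eqref{eq:w3}, we have~$\mathrm{in}_{pq}(1,z)=\mathrm{out}_{pq}(\kappa^2,\pi_{pq}(z))$, which gives~\eqref{eq:consistent}. Conversely, given bits satisfying (S1)--(S3), copy them into every block and set~$\mathrm{in}_{pq}(1,z):=f_p(z)$. Since all factors are bijections,~\eqref{eq:w2} and~\eqref{eq:w3} define each remaining bit exactly once, and all requirements are met.

\textbf{Step 3: Enforcing the equations.} Consider six maps on~$[r]$: the four basic maps, applied to the remainder modulo~$s$ while keeping the quotient, and the two shifts by~$\pm s$ modulo~$r$. Each equation in~\eqref{eq:w1}--\eqref{eq:w3} compares a data bit of a cell~$(i,j)$, its \emph{source}, with a data bit of~$(i,g(j))$ or~$(g(i),j)$, where~$g$ is one of these maps. If the two cells coincide, we enforce the equation by the list of that cell. Otherwise, assign to the equation a \emph{type}, consisting of the names of the two bits, the map~$g$, and the direction (row or column). The number of possible types is an absolute constant.

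A symbol of~$\Sigma$ consists of the data bits and one \emph{flag} for each type. The list of a cell prescribes that a flag is set exactly if the cell is the source of an equation of that type. For each row type with map~$g$ and each~$j$ with~$g(j)\ne j$, forbid the row pattern~$(j,\sigma,g(j),\sigma')$ whenever this flag is set in~$\sigma$ and the first named bit in~$\sigma$ differs from the second named bit in~$\sigma'$. Treat column types in the same way. A matrix that respects the lists avoids these patterns exactly if all the equations hold. \qed
\end{proof}

Taking~$h=0$ gives the following.

\begin{corollary}\label{cor:sat}
A 3-CNF formula with~$N\ge2$ clauses can be transformed in polynomial time into an equivalent STC instance with~$\Oh(\sqrt{N\log N})$ vertices. In particular, a~$2^{\Oh(n)}$-time algorithm for STC would give a~$2^{\Oh(\sqrt{N\log N})}$-time algorithm for \textsc{3-Sat}.
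\end{corollary}

\subsection{An $\Oh(k^{2/3}\sqrt{\log k})$-Vertex Kernel and a Lower Bound}

In a yes-instance, Lemma~\ref{lem:nt} leaves at most~$2k$ edges undecided. There may be~$\Omega(k^2)$ conflicts among them, however, so one clause per conflict would not even give a linear number of vertices. We avoid listing the conflicts by counting strong neighbors. For this, we first describe~$G$ as a union of disjoint cliques and~$\Oh(k)$ further edges. The following pivoting argument is known~\cite{ACN08,ZW09,Vel22}; we include the proof.

\begin{lemma}\label{lem:pivot}
Let~$I$ be a strong set and~$W:=E\setminus I$. In polynomial time we can partition~$V$ into cliques such that at most~$2|W|$ edges of~$I$ join different cliques.
\end{lemma}

\begin{proof}
Let~$U$ be the set of vertices not yet assigned. For~$p\in U$, the set~$P_p:=N_I[p]\cap U$ is a clique. Let~$x_p$ count the $I$-edges between~$P_p$ and~$U\setminus P_p$, and let~$y_p$ count the $W$-edges inside~$P_p$. Consider the paths in~$U$ that consist of two $I$-edges and whose ends are joined by a $W$-edge. Exactly~$x_p$ of them have~$p$ as an end, and exactly~$y_p$ have~$p$ in the middle. Thus~$\sum_p x_p=2\sum_p y_p$, and some~$p$ satisfies~$x_p\le2y_p$. Make~$P_p$ a part, remove it from~$U$, and repeat. The bound follows because each $W$-edge lies inside at most one part. \qed
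\end{proof}

We now separate vertices of high and low degree, as is usual in triangle counting~\cite{AYZ97}.

\begin{theorem}\label{thm:sub}
STC has a kernel with~$\Oh(k^{2/3}\sqrt{\log k})$ vertices. The number of edges and the parameter of this kernel are~$\Oh(k^{4/3}\log k)$.
\end{theorem}

\begin{proof}
Instances with~$k\le1$ can be decided directly, so let~$k\ge2$. Compute~$I$, $H$, and~$R$ by Lemma~\ref{lem:nt}, and reject if~$|H|+|R|/2>k$. Now~$|H\cup R|\le2k$. By parts~(a) and~(b) of that lemma,~$(G,k)$ is a yes-instance if and only if there is a strong set~$S\subseteq R$ with
\begin{equation}\label{eq:size}
|S|\ge|H|+|R|-k.
\end{equation}
Apply Lemma~\ref{lem:pivot} to~$I$, and let~$P(u)$ be the part containing~$u$. Let~$D$ consist of~$H\cup R$ and all edges between different parts. Then~$|D|\le6k$. Call a vertex~$v$ \emph{heavy} if~$\deg_D(v)>k^{1/3}$. The number~$h$ of heavy vertices is at most~$12k^{2/3}$.

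We claim that~$S\subseteq R$ is a strong set if and only if the following conditions hold.
\begin{enumerate}[(C1)]
\item For every heavy vertex~$v$, the heavy vertices in~$N_S(v)$ form a clique.
\item For every ordered pair~$(u,v)$ such that~$uv\in S$ and~$u$ and~$v$ are not both heavy,
\begin{equation}\label{eq:count}
|N_S(v)|=|N_S(v)\cap P(u)|+|N_S(v)\cap(N(u)\setminus P(u))|.
\end{equation}
\end{enumerate}
Indeed,~$N[u]$ is the disjoint union of~$P(u)$ and~$N(u)\setminus P(u)$, so~\eqref{eq:count} says that~$N_S(v)\subseteq N[u]$. Hence both conditions are necessary. Conversely, suppose that~$uv,vw\in S$ conflict. If~$u$, $v$, and~$w$ are heavy, then~(C1) fails. Otherwise,~(C2) fails for~$(u,v)$ or for~$(w,v)$.

We build a Boolean circuit of fan-in two that checks~\eqref{eq:size} and~(C2). It has an input~$x_e$ for each~$e\in R$, indicating whether~$e\in S$. The sum of~$t$ bits can be computed in binary with~$\Oh(t)$ gates~\cite{Weg87}. First compute~$|S|$, the number~$|N_S(v)|$ for each vertex~$v$ with an $R$-edge, and the number~$|N_S(v)\cap P|$ for each vertex~$v$ and each part~$P$ containing an $R$-neighbor of~$v$. Every input occurs in five of these sums, so~$\Oh(k)$ gates suffice.

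Next, consider one of the at most~$4k$ ordered pairs~$(u,v)$ such that~$uv\in R$ and~$u$ and~$v$ are not both heavy. The last term of~\eqref{eq:count} is a sum of inputs~$x_{vw}$ for which both~$vw$ and~$uw$ lie in~$D$. It therefore has at most~$\min\{\deg_D(u),\deg_D(v)\}\le k^{1/3}$ summands. The other two terms have been computed already. Thus~$\Oh(k^{1/3}+\log k)$ further gates check that~$x_{uv}$ implies~\eqref{eq:count}. In total, the circuit has~$\Oh(k^{4/3})$ gates.

Introducing one variable per gate, we obtain a 3-CNF formula~$\varphi$ with~$N=\Oh(k^{4/3})$ clauses such that an assignment of the inputs extends to a satisfying assignment exactly if the circuit accepts it. Let~$Z$ be the subgraph of~$G$ induced by the heavy vertices. For heavy~$v$ and~$u$, let~$Y(v,u):=x_{vu}$ if~$vu\in R$, and leave this entry blank otherwise. The clique condition on the rows of~$Y$ is precisely~(C1). Hence~$(\varphi,Z,Y)$ is an instance of \textsc{Row-Clique Sat} equivalent to~$(G,k)$, and~$\max\{h,\sqrt N\}=\Oh(k^{2/3})$.

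Lemma~\ref{lem:sat} now gives an equivalent STC instance with~$\Oh(k^{2/3}\sqrt{\log k})$ vertices. It has~$\Oh(k^{4/3}\log k)$ edges, and its parameter is at most its number of edges. \qed
\end{proof}

A standard iteration argument limits further progress.

\begin{proposition}\label{prop:lower}
STC has no kernel with~$o(\sqrt k)$ vertices unless~$\mathrm P=\mathrm{NP}$.
\end{proposition}

\begin{proof}
For all~$k$ above some constant, such a kernel has at most~$k/2$ edges, and we may cap its parameter at its number of edges. Repeating the kernelization~$\Oh(\log k)$ times thus gives, in polynomial time, an equivalent instance with constant parameter. This instance can be decided by trying all sets of weak edges. Since STC is NP-hard~\cite{ST14}, we get~$\mathrm P=\mathrm{NP}$. \qed
\end{proof}

\section{A Strict $9k/5$-Vertex Kernel}\label{sec:strict}

We now require that the parameter does not increase. Throughout this section,~$(I,H,R)$ is the partition of Lemma~\ref{lem:nt}, recomputed after every change of the graph. Our aim is to reduce the graph until~$|V|\le\frac95(|H|+|R|/2)$.

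We will use three consequences of Lemma~\ref{lem:nt} repeatedly. First, an $I$-edge conflicts with no edge of~$I\cup R$, and in particular each set~$N_I[v]$ is a clique. Second, every $R$-edge conflicts with at least two $R$-edges. Third, edges that have the same conflicts lie in the same part: an edge is in~$H$ exactly if it conflicts with an $I$-edge, and it is in~$I$ exactly if it conflicts only with $H$-edges.

\subsection{The Reduction Rules}

An \emph{exit} of a clique~$C$ is a vertex outside~$C$ that is joined to~$C$ by an edge of~$I\cup R$. The first two rules deal with cliques that have at most one exit. Like the rules of~\cite{GK20,CK21}, they detach a clique from the graph, but they may disregard any number of $H$-edges.

\begin{Rule}\label{r:exit}
Let~$C=N_I[v]$ for some vertex~$v$. If~$C$ has no exit, or if it has exactly one exit~$a$ and~$C+a$ is not a clique, then delete~$C$ and decrease~$k$ by~$|E(C,V\setminus C)|$.
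\end{Rule}

\begin{Rule}\label{r:detach}
Let~$C=N_I[v]$ have exactly one exit~$a$, let~$C+a$ be a clique, and let~$T:=\{u\in C\mid N[u]=C+a\}$. If~$T\ne C$ and every vertex of~$C$ has at most~$|T|$ neighbors outside~$C+a$, then delete the edges between~$C$ and~$V\setminus(C+a)$ and decrease~$k$ by their number.
\end{Rule}

\begin{proposition}\label{prop:safe1}
Rules~\ref{r:exit} and~\ref{r:detach} are safe.
\end{proposition}

\begin{proof}
Let~$S\subseteq I\cup R$ be a maximum strong set. Every edge of~$S$ that leaves~$C$ ends in the exit.

For Rule~\ref{r:exit}, we show that at most~$\binom{|C|}2$ edges of~$S$ touch~$C$. This is clear if there is no exit. Otherwise, let~$w\in C$ be nonadjacent to~$a$. For each strong edge~$ua$ with~$u\in C$, the edge~$uw$ is weak, which proves the bound. Hence~$\str(G)=\str(G-C)+\binom{|C|}2$, as required.

For Rule~\ref{r:detach}, deleting edges cannot increase~$\str$, so we need a maximum strong set that remains a strong set after the deletion. Suppose that~$a$ has a strong neighbor~$u\in C$ and also strong neighbors outside~$C$. The latter are adjacent to~$u$, so there are at most~$|T|$ of them. Moreover, all~$|T|$ edges between~$T$ and~$a$ are weak. We may thus replace the strong edges touching~$C+a$ by~$E(C+a)$ without loss. So we can assume that no strong edge leaves~$C$ or that no strong edge leaves~$C+a$. In both cases, each deleted edge joins different components of~$(V,S)$. Hence~$S$ is a strong set of the new graph. \qed
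\end{proof}

A \emph{pendant clique at~$a$} is a nonempty set~$T$ with~$a\notin T$ and~$N[u]=T+a$ for all~$u\in T$. The remaining rules simplify sparse parts of the graph. The last one adapts the degree-two reduction for matchings~\cite{KS81}.

\begin{Rule}\label{r:cut}
Let~$a\notin X$ and~$N(X)\subseteq\{a\}$, where~$|X|\le5$ or~$X$ is the union of two pendant cliques at~$a$. If~$X+a$ is not a clique, then replace~$X$ by a pendant clique at~$a$ of size~$p:=\str(G[X+a])-\str(G[X])$, or just delete~$X$ if~$p=0$. Decrease~$k$ by~$\opt(G[X+a])$.
\end{Rule}

\begin{Rule}\label{r:pendant}
Let~$T$ be a pendant clique at~$a$. If~$N(a)\setminus T$ has at most three vertices and contains no clique of size~$|T|+1$, then delete~$T+a$ and decrease~$k$ by~$|N(a)\setminus T|$.
\end{Rule}

\begin{Rule}\label{r:fold}
Let~$u$ and~$v$ be adjacent vertices of degree two whose other neighbors,~$p$ and~$q$ respectively, are distinct. If~$pq\in E$, then delete~$u$ and~$v$ and decrease~$k$ by~$2$. If~$pq\notin E$ and~$p$ and~$q$ have no common neighbor, then delete~$u$ and~$v$, insert~$pq$, and decrease~$k$ by~$1$.
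\end{Rule}

\begin{proposition}\label{prop:safe2}
Rules~\ref{r:cut}, \ref{r:pendant}, and~\ref{r:fold} are safe.
\end{proposition}

\begin{proof}
Let~$G'$ be the new graph. In Rule~\ref{r:cut}, the strong neighbors of~$a$ lie all inside or all outside~$X$. Therefore
\[
\str(G)=\str(G[X])+\max\{\str(G-X),\ \str(G-(X+a))+p\}.
\]
The same formula gives~$\str(G')$ when~$\str(G[X])$ is replaced by~$\binom p2$. It follows that~$\opt(G)-\opt(G')=|E(X+a)|-\str(G[X])-p=\opt(G[X+a])$.

In Rule~\ref{r:pendant}, if~$a$ has strong neighbors outside~$T$, then it has at most~$|T|$ of them, and all edges between~$T$ and~$a$ are weak. Hence at most~$|E(T+a)|$ strong edges touch~$T+a$, and~$\str(G)=\str(G')+|E(T+a)|$.

Rule~\ref{r:fold} lowers the number of edges by three or by two, so we must show that~$\str(G)=\str(G')+1$. The edges~$pu$, $uv$, and~$vq$ lie in no triangle. If one of them is strong, it therefore touches no other strong edge. A strong set of~$G$ either contains at most one of them, which we drop, or it contains~$pu$ and~$vq$, which we replace by~$pq$. This gives a strong set of~$G'$. Conversely, take a strong set of~$G'$. If it contains a newly inserted edge~$pq$, replace that edge by~$pu$ and~$vq$; otherwise, add~$uv$. The result is a strong set of~$G$ because a newly inserted edge lies in no triangle of~$G'$. \qed
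\end{proof}

\begin{proposition}\label{prop:time}
Rules~\ref{r:exit}--\ref{r:fold} never increase~$k$ and can be applied exhaustively in polynomial time.
\end{proposition}

\begin{proof}
All decrements of~$k$ are nonnegative, and each rule has polynomially many candidates. The values in Rule~\ref{r:cut} can be found by enumeration if~$|X|\le5$. If~$X$ consists of two pendant cliques, then~$p$ is the larger of their sizes and~$\opt(G[X+a])$ is the smaller. In either case~$p<|X|$: since~$X+a$ is not a clique,~$a$ cannot be a strong neighbor of all of~$X$. Thus every application either lowers the number of vertices or, in Rule~\ref{r:detach}, keeps the vertices and lowers the number of edges. \qed
\end{proof}

\subsection{The Structure of Reduced Graphs}

From now on, no rule applies to~$G$. We examine the vertices that contribute little to~$|H|+|R|/2$. Call a vertex \emph{poor} if it is incident with at most one edge of~$H\cup R$.

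\begin{lemma}\label{lem:poor}
Let~$v$ be poor, and let~$T$ be its critical clique. Then~$N[v]$ is a clique, every vertex of~$T$ is incident with exactly one edge of~$H\cup R$, and one of the following holds.
\begin{enumerate}[(a)]
\item $T$ is a pendant clique at a vertex~$a$, and all edges between~$T$ and~$a$ are in~$R$. Moreover,~$a$ has at least~$|T|+1$ further $R$-edges and no $I$-edge.
\item Some $I$-neighbor of~$v$ has at least~$|T|+1$ incident $H$-edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$C:=N_I[v]$. Every exit of~$C$ is adjacent to~$v$, since $I$-edges do not conflict with edges of~$I\cup R$. As~$v$ is poor, it has at most one neighbor outside~$C$. By Rule~\ref{r:exit}, there is thus exactly one exit~$a$, and~$N[v]=C+a$ is a clique. The edge~$va$ is not in~$I$, so it has a conflict, and therefore~$N[a]\ne N[v]$. Hence~$T$ is the set defined in Rule~\ref{r:detach}. Edges inside~$T$ have no conflicts and lie in~$I$. For~$u\in T$ and~$x\in N[v]\setminus T$, the edges~$ux$ and~$vx$ have the same conflicts and so lie in the same part. It follows that~$ua$ is the only edge at~$u$ outside~$I$.

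If~$T\ne C$, then by Rule~\ref{r:detach} some vertex of~$C\setminus T$ has more than~$|T|$ neighbors outside~$C+a$. These are not exits, so~(b) holds. If~$T=C$, then~$T$ is a pendant clique at~$a$. The edges between~$T$ and~$a$ lie in one part, which is~$R$ because~$a$ is an exit and~$va\notin I$. They form a strong set and conflict exactly with the other edges at~$a$. None of those edges is in~$I$, and by Lemma~\ref{lem:nt}(c) more than~$|T|$ of them are in~$R$. \qed
\end{proof}

The poor vertices are thus partitioned into critical cliques. In case~(a), we call~$a$ the \emph{base} of~$T$. In case~(b), we fix one~$v\in T$ and one $I$-neighbor of~$v$ as described there, and we call this neighbor the \emph{donor} of~$T$. Bases and donors are not poor. No base is a donor, since a base has no $I$-edge. By Rule~\ref{r:cut}, different critical cliques have different bases. They also have different donors: two poor vertices with a common $I$-neighbor are adjacent, and as their closed neighborhoods are cliques, these neighborhoods are equal.

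For a vertex~$a$ that is not poor, let~$t(a):=|T|$ if~$a$ is the base of~$T$, and let~$t(a):=0$ if~$a$ is not a base. Define
\[
\rho(a):=\deg_R(a)+2\deg_H(a)-t(a).
\]
Then~$\rho(a)\ge\max\{2,t(a)+1\}$. We call~$a$ \emph{thin} if~$\rho(a)=2$ and \emph{rich} if~$\rho(a)\ge3$. A thin vertex has no $H$-edge and is of one of two kinds. A \emph{plain} vertex has~$t(a)=0$ and exactly two $R$-edges. A \emph{leafy} vertex has~$t(a)=1$ and exactly three edges, all in~$R$. One of them leads to a vertex of degree one, its \emph{leaf}. The other two neighbors of a leafy vertex are adjacent by Rule~\ref{r:pendant}.

Apart from its leaf, a thin vertex~$x$ has no poor $R$-neighbor~$v$. Indeed, as~$N[v]$ is a clique,~$vx$ would conflict with two $R$-edges at~$x$. Then~$x$ would be leafy and its two other neighbors would be nonadjacent.

A \emph{thread} is a connected component of the subgraph of~$(V,R)$ induced by the thin vertices. It is a path or a cycle. If it is a path, then exactly two $R$-edges join it to rich vertices. We call these edges its \emph{attachments} and their rich endpoints its \emph{ends}. The two ends may coincide.

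\begin{Observation}\label{obs:plain}
Let~$xy\in R$ join two plain vertices, and let~$px$ and~$yq$ be their other $R$-edges. Then~$py\notin E$ and~$xq\notin E$. Moreover,~$x$ and~$y$ both have degree two, or~$p$ and~$q$ both have an $H$-edge.
\end{Observation}

\begin{proof}
The edge~$xy$ conflicts with two $R$-edges, which must be~$px$ and~$yq$. This proves the first statement. For the second, suppose by symmetry that~$x$ has a third neighbor~$c$. Then~$cx\in I$, so~$c$ is adjacent to~$p$ and~$y$. Since~$xq\notin E$, we have~$c\ne q$. Hence~$cy\in I$, and~$c$ is adjacent to~$q$. Now~$cp$ conflicts with~$cy$, and~$cq$ conflicts with~$cx$. Thus~$cp,cq\in H$. \qed
\end{proof}

\begin{lemma}\label{lem:thread}
Every thread is a path of one of the following forms:
\begin{enumerate}[(T1)]
\item one or two plain vertices;
\item three plain vertices, where the two ends are joined by an edge of~$H\cup R$;
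\item one leafy vertex;
\item one leafy vertex~$x$ and one plain vertex, where the end attached to~$x$ has an $I$-edge and has no thin $R$-neighbor other than~$x$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case 1:} The thread contains a leafy vertex~$x$. Let~$y$ and~$c$ be the neighbors of~$x$ other than its leaf, and recall that~$yc\in E$. If neither is thin, we have~(T3). So let~$y$ be thin. If~$y$ were leafy, then Rule~\ref{r:cut} would apply to the set consisting of~$x$, $y$, and their leaves, whose only neighbor is~$c$. Hence~$y$ is plain. Let~$yy'$ be its other $R$-edge.

At~$x$, the edge~$xy$ conflicts only with the edge to the leaf. It must therefore conflict with~$yy'$, so~$xy'\notin E$ and~$y'\ne c$. Consequently~$yc\in I$ and~$cy'\in E$. Every $I$-neighbor of~$y$ is adjacent to~$x$, so~$N(y)=\{x,c,y'\}$.

Suppose that~$c$ is thin. The same argument with~$c$ in place of~$y$ shows that~$c$ has degree three, so~$N(c)=\{x,y,y'\}$. Then Rule~\ref{r:cut} applies to the set consisting of~$x$, its leaf, $y$, and~$c$. Thus~$c$ is not thin. The vertex~$y'$ is not plain by Observation~\ref{obs:plain}, since~$y$ has degree three and~$x$ has no $H$-edge. If~$y'$ were leafy, then Rule~\ref{r:cut} would apply to the set consisting of~$x$, $y$, $y'$, and the two leaves, whose only neighbor is~$c$. So the thread is~$\{x,y\}$. Since~$yc\in I$, every $R$-neighbor of~$c$ is adjacent to~$y$, and hence is~$x$ or~$y'$. We have~(T4).

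\textbf{Case 2:} All vertices of the thread are plain. Unless we have~(T1), there are three consecutive vertices~$u_1,u_2,u_3$. Let~$pu_1$ and~$u_3q$ be the other $R$-edges at~$u_1$ and~$u_3$. Thin vertices have no $H$-edge, so by Observation~\ref{obs:plain} all vertices of the thread have degree two. The same observation gives~$pu_2\notin E$, so~$p\ne u_3$. Since Rule~\ref{r:fold} does not apply to~$u_1$ and~$u_2$, the vertices~$p$ and~$u_3$ are nonadjacent and have a common neighbor. This neighbor can only be~$q$, so~$pq\in E$. If~$q$ were thin, then Rule~\ref{r:cut} would apply to~$\{u_1,u_2,u_3,q\}$. By symmetry,~$p$ is not thin either. Finally,~$pq$ conflicts with~$pu_1\in R$, so~$pq\notin I$. We have~(T2). \qed
\end{proof}

\subsection{Bounding the Number of Vertices}

\begin{theorem}\label{thm:strict}
STC has a strict kernel with at most~$9k/5$ vertices.
\end{theorem}

\begin{proof}
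Apply Rules~\ref{r:exit}--\ref{r:fold} exhaustively, and reject if~$k$ becomes negative. By Propositions~\ref{prop:safe1}--\ref{prop:time}, it suffices to prove~$|V|\le\frac95\opt(G)$ for the resulting graph, because we may then reject whenever~$|V|>9k/5$.

Give each vertex~$v$ the charge~$9\deg_R(v)+18\deg_H(v)$. By Lemma~\ref{lem:nt}(b), the total charge is~$18|R|+36|H|\le36\opt(G)$. We redistribute it so that every vertex ends with at least~$20$. This gives~$20|V|\le36\opt(G)$, as desired.

Each poor vertex starts with at least~$9$ and receives~$11$ from the base or donor of its critical clique. Afterwards, a plain vertex has charge~$18$ and a leafy vertex has charge~$27-11=16$. Each thread collects what it lacks from its ends, as follows.
\begin{itemize}
\item A thread of form (T1) or (T2) with~$j$ vertices takes~$j$ along each attachment.
\item A thread of form (T3) takes~$2$ along each attachment.
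\item A thread of form (T4) takes~$6$ along the attachment at its leafy vertex and nothing along the other one.
\end{itemize}
Now all poor and thin vertices have at least~$20$. It remains to consider a rich vertex~$a$. Write~$t:=t(a)$ and~$\rho:=\rho(a)$.

\textbf{Case 1:} $a$ is the donor of a critical clique~$T$. Each $R$-edge at~$a$ contributes~$9$ and costs at most~$6$. From its $H$-edges,~$a$ keeps at least~$18(|T|+1)-11|T|\ge25$.

In the other cases~$a$ is not a donor. Before paying for threads, it has charge~$9(\rho+t)-11t$, so it can afford to pay
\begin{equation}\label{eq:budget}
9\rho-2t-20.
\end{equation}

\textbf{Case 2:} $a$ pays~$6$ to a thread of form~(T4). By Lemma~\ref{lem:thread}, it pays nothing else. It also has an $I$-edge, so~$t=0$ and~\eqref{eq:budget} is at least~$7$.

\textbf{Case 3:} Neither previous case applies, and~$\rho\ge4$ or~$t=0$. There are at most~$\rho$ attachments at~$a$, and each costs at most~$3$. If one of them costs~$3$, then its thread has form~(T2). In this situation~$a$ is joined to a rich vertex by an edge of~$H\cup R$, so there are at most~$\rho-1$ attachments at~$a$. Hence~$a$ pays at most~$\max\{2\rho,3(\rho-1)\}=3(\rho-1)$. This is at most~\eqref{eq:budget} exactly if~$6\rho\ge2t+17$. For~$t=0$, the inequality follows from~$\rho\ge3$. For~$\rho\ge4$, it follows from~$t\le\rho-1$.

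\textbf{Case 4:} $\rho=3$ and~$t\in\{1,2\}$. By Lemma~\ref{lem:poor}(a), the base~$a$ has no $I$-edge and has at least two $R$-edges that do not lead to its pendant clique. Since~$\rho=3$, it has exactly three such $R$-edges and no $H$-edge. As in Case~3, each of them costs at most~$3$. By Rule~\ref{r:pendant}, their other endpoints include a clique~$K$ of size~$t+1$.

Let~$b$ and~$c$ be distinct vertices of~$K$. If~$b$ is plain, then~$a$ pays at most~$1$ along~$ab$. Otherwise the second $R$-neighbor of~$b$ would be plain, and by Observation~\ref{obs:plain} the vertex~$b$ would have degree two and lie in no triangle, although~$abc$ is one. If~$b$ is leafy, then its thread has form~(T3) because~$a$ has no $I$-edge. The ends of this thread are~$a$ and~$c$, so~$a$ pays~$2$ along~$ab$ and nothing along~$ac$. The same statements hold with~$b$ and~$c$ exchanged.

For~$t=1$, it follows that~$a$ pays at most~$2$ along its two edges to~$K$ together, and at most~$3$ along the third edge. The value of~\eqref{eq:budget} is~$5$. For~$t=2$, every vertex of~$K$ lies in the clique~$K+a$ of size four and so is not leafy. Then~$a$ pays at most~$1$ along each of the three edges, and the value of~\eqref{eq:budget} is~$3$.

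In all cases,~$a$ keeps at least~$20$. \qed
\end{proof}

\section{Outlook}

Unless~$\mathrm P=\mathrm{NP}$, the best exponent for the number of vertices in a kernel for STC lies between~$1/2$ and~$2/3$. We do not know its value. Up to logarithmic factors, the only loss in Theorem~\ref{thm:sub} is the size of the circuit that checks for conflicts: by Corollary~\ref{cor:sat}, a polynomial-time reduction from STC to \textsc{3-Sat} with~$k^{1+o(1)}$ clauses would give a kernel with~$k^{1/2+o(1)}$ vertices.

For strict kernels, we expect that further rules can lower the constant~$9/5$. It is open whether a strict kernel can have~$o(k)$ vertices. Finally, neither of our proofs carries over to \textsc{Cluster Deletion}. Both rely on the reduction to \textsc{Vertex Cover}, and the rings in Section~\ref{sec:sub} work only because their maximum strong sets are not unions of cliques. Does \textsc{Cluster Deletion} have a kernel with~$(2-\varepsilon)k$ vertices for some~$\varepsilon>0$?

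\end{document}
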